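\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\e}{\varepsilon}
\newcommand{\vPhi}{\boldsymbol{\Phi}}
\newcommand{\vD}{\mathbf{D}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Preserving Injectivity under Gaussian Mappings:\\ A Sharp Phase Transition for Every Set, and Its Location}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

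\begin{abstract}
Recovery from random linear measurements succeeds when the kernel of the sensing matrix avoids a certain set of directions. If these directions form a convex cone, the probability of success is known to jump from zero to one at a critical number of measurements. We show that convexity is not needed. Every property of the kernel of a Gaussian matrix that is inherited by subspaces has a critical number of rows $\delta$, a transition window of width $O(\sqrt\delta)$, and the same tail bounds as in the convex case, up to a universal constant. We then determine $\delta$, up to a universal factor, for the property of avoiding an arbitrary compact subset of the sphere. The answer is a covering parameter that combines Gaussian width with Hausdorff dimension, and it gives a two-sided form of Gordon's escape theorem. As an application, the null space property of $\vPhi\vD$ has a sharp threshold for every dictionary $\vD$ with the null space property, and so does uniform recovery by any continuous regularizer, convex or not.
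\end{abstract}

\section{Introduction}

Compressed sensing reconstructs a structured signal $z_0\in\R^d$ from $y=\vPhi z_0\in\R^m$, where $m$ is much smaller than $d$. A typical decoder is
\begin{equation}\label{eq:dec}
\widehat z=\arg\min f(z)\quad\text{subject to}\quad \vPhi z=y,
\end{equation}
where $f$ favors the structure of $z_0$, such as sparsity in a dictionary $\vD\in\R^{d\times n}$. The decoder recovers a class of signals exactly when $\ker\vPhi$ misses the set $S\subset\Sb^{d-1}$ of directions along which one can leave a signal of the class without increasing $f$. For a Gaussian matrix $\vPhi$, this raises two questions.
\begin{itemize}
\item[(Q1)] Is there a critical number of rows, slightly above which $\ker\vPhi$ almost always misses $S$ and slightly below which it almost never does?
\item[(Q2)] Which geometric feature of $S$ determines that number?
\end{itemize}
The next two subsections describe what is known.

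\subsection{The Convex Case}

Gordon's escape theorem \cite{Gor} says that about $w^2(S)$ rows suffice, where $w$ is the Gaussian width; see \cite{CRPW} for its use in inverse problems. If $f$ is convex and one fixed signal is to be recovered, then $S$ spans a convex cone. In this case Amelunxen, Lotz, McCoy and Tropp \cite{ALMT} answered both questions. The transition occurs at the statistical dimension $\delta\approx w^2(S)$, within a window of width $O(\sqrt\delta)$. Their proof uses conic integral geometry. A second route, due to Stojnic \cite{Sto}, uses convex duality. Oymak and Tropp \cite{OT} proved universality results, and M\"arz, Boyer, Kahn and Weiss \cite{MBKW} applied the theory to the recovery of a fixed signal by $\ell_1$-synthesis.

\subsection{The General Case}

Both routes depend on convexity, which is lost if $f$ is nonconvex or if all sparse signals are to be recovered with one matrix. The basic example is the \emph{null space property} (NSP) of order $s$. It asks that $\|x_T\|_1<\|x_{T^c}\|_1$ for all nonzero $x$ in the kernel and all $|T|\le s$. The directions that violate it form a union of exponentially many cones.

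Casazza, Chen and Lynch \cite{CCL} showed that a subgaussian matrix does not vanish on an arbitrary set once $m$ exceeds a multiple of its squared width. Their motivation was the following problem.
\begin{center}
$(*)$\quad\emph{If $\vD$ has the NSP, how many random rows does $\vPhi$ need for $\vPhi\vD$ to have it?}
\end{center}
They obtained the bound $O(s\log(n/s))$, with a constant that depends on the conditioning of $\vD$; see \cite{CKW} for later work. This is a sufficient condition, as is Donoho's strong threshold for the identity dictionary \cite{Don}.

For a nonconvex set, the width can be far from the truth. A finite set may have width of order $\sqrt d$, yet a single Gaussian row vanishes nowhere on it. More generally, $m$ rows suffice almost surely once $m$ exceeds the Hausdorff dimension of $S$ \cite{Mat}. The dimension can be just as misleading, as a small spherical cap shows.

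\subsection{Contribution and Organization}

We answer both questions without structural assumptions on $S$. Theorem~\ref{thm:sharp} gives a sharp transition for every property of the kernel that passes to subspaces. Theorem~\ref{thm:loc} locates the transition for every compact $S$, up to a universal factor. To our knowledge, a window of width $O(\sqrt\delta)$ was not known even for the NSP of a Gaussian matrix.

Several ideas come from earlier work. Klartag and Regev \cite{KR} used hypercontractivity to study how a random subspace meets a set, and Lemma~\ref{lem:one} is in that spirit. Proving a sharp threshold by bounding the effect of one added constraint is familiar from the perceptron \cite{Tal99,Xu,NS}. The new step here is a self-improving inequality between the two tails, which removes all logarithmic losses. Theorem~\ref{thm:sharp} has discrete relatives in \cite{FK} and, for subspaces over finite fields, in \cite{Ros}. Theorem~\ref{thm:loc} resembles the expectation threshold theorem \cite{PP}. Its proof uses majorizing measures \cite{Tal14} and ultrametric skeletons \cite{MN}.

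Section~\ref{sec:pre} collects the tools, and Section~\ref{sec:main} states the results. Section~\ref{sec:proofs} proves the sharp transition and the lower bound on its location. Section~\ref{sec:sub} proves the matching upper bound, which holds for a class of subgaussian matrices. Section~\ref{sec:end} discusses what remains open.

\section{Preliminaries}\label{sec:pre}

We write $|\cdot|$ for the Euclidean norm, $B(x,t)$ for a closed Euclidean ball, and $\gamma$ for the standard Gaussian measure. A \emph{Gaussian matrix} has independent $N(0,1)$ entries. The letters $c,C$ denote positive universal constants that may change from line to line.

If $u$ is uniform on $\Sb^{j-1}$ and $v$ is a unit vector, then for $\lambda\in\R$ and $0<t\le1$,
\begin{equation}\label{eq:sphere}
\E e^{\lambda\ip uv}\le e^{\lambda^2/(2j)},\qquad \Pr(|u-v|\le t)\le t^{j-1}.
\end{equation}

\subsection{Hereditary Properties}

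\begin{definition}
A \emph{hereditary property} is a Borel family $\cP$ of linear subspaces of $\R^d$ that contains $\{0\}$ and contains every subspace of each of its members. Let $g_1,g_2,\dots$ be independent with law $\gamma$. The \emph{threshold} of $\cP$ is
\[
\delta(\cP):=\E\min\{m\ge0:\ g_1^\perp\cap\dots\cap g_m^\perp\in\cP\}.
\]
For a nonempty compact set $S\subset\Sb^{d-1}$, we write $\delta(S)$ for the threshold of $\{K:K\cap S=\emptyset\}$.
\end{definition}

Note that $1\le\delta(S)\le d$.

\subsection{The Gaussian Width}

The width $w(A):=\E\sup_{x\in A}\ip gx$, where $g\sim\gamma$, is invariant under translations of $A$. If $A\subset B(0,r)$, Gaussian concentration says that the supremum is subgaussian about its mean with variance proxy $r^2$. In particular its variance is at most $r^2$. It also follows that, for subsets of the unit sphere,
\begin{equation}\label{eq:union}
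w(A_1\cup\dots\cup A_N)\le\max_i w(A_i)+\sqrt{2\log N}.
\end{equation}
For a probability measure $\mu$ on $\R^d$, put
\[
I_\mu(x,r):=\int_0^r\sqrt{\log\frac1{\mu(B(x,t))}}\,dt .
\]
We use the majorizing measure theorem \cite{Tal14} in the following form.

\begin{lemma}\label{lem:mm}
\textup{(i)} If $\diam A\le r$, then $w(A)\le C\sup_{x\in A}I_\mu(x,r)$ for every $\mu$.

\textup{(ii)} If $A$ is finite and $\lambda$ is a probability measure on $A$, then $w(A)\ge c\min_{x\in A}I_\lambda(x,\infty)$.
\end{lemma}

\begin{proof}
Part (i) is Fernique's bound when $\mu$ is carried by $A$. In general we may take $A$ finite and push $\mu$ to nearest points of $A$. The new measure gives $B(x,2t)$ at least the mass $\mu(B(x,t))$ for $x\in A$.

For (ii), Talagrand's theorem gives nested partitions of $A$, starting with $\{A\}$, such that the $n$th has at most $N_n=2^{2^n}$ cells and $\sum_n2^{n/2}\diam A_n(x)\le Cw(A)$ for all $x$. Here $A_n(x)$ is the cell containing $x$. Since $\sum_{n\ge1}N_n^{-1}<1$, some $x$ has $\lambda(A_n(x))\ge N_n^{-2}$ for all $n$. For this point, $I_\lambda(x,\infty)\le C\sum_n2^{n/2}\diam A_n(x)$.
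\end{proof}

\subsection{Hypercontractivity}

Let $P_\e f(g):=\int f(\e g+\sqrt{1-\e^2}\,h)\,d\gamma(h)$. Nelson's theorem \cite{Nel} states that, for $p>1$ and $0\le\e\le1$,
\begin{equation}\label{eq:nelson}
\|P_\e f\|_{L^p(\gamma)}\le\|f\|_{L^q(\gamma)},\qquad q=1+\e^2(p-1).
\end{equation}
Taking $p=2$ and $\e^2=|\rho|$ shows that, if $A=-A$ and $g,g'$ are standard Gaussian vectors with correlation $\rho$, then
\begin{equation}\label{eq:pair}
\Pr(g\in A,\ g'\in A)\le\gamma(A)^{2/(1+|\rho|)}.
\end{equation}

\subsection{Intersections, Couplings and Skeletons}

\begin{lemma}[\cite{KKM}]\label{lem:kkm}
Attach a closed set $F_x$ to each vertex $x$ of a simplex. If every face is covered by the sets attached to its vertices, then all the sets $F_x$ have a common point.
\end{lemma}

\begin{lemma}[\cite{Str}]\label{lem:strassen}
Let $\nu$ be a probability measure on a finite set $U$, and let $E_x\subset\R^d$, $x\in U$, be Borel sets. If $\nu(A)\le\gamma(\bigcup_{x\in A}E_x)+b$ for all $A\subset U$, then there is a coupling of $X\sim\nu$ and $h\sim\gamma$ with $\Pr(h\notin E_X)\le b$.
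\end{lemma}

An optimal coupling solves a finite linear program on the atoms generated by the sets $E_x$. It can therefore be chosen as a Borel function of $\nu$.

\begin{theorem}[\cite{MN}]\label{thm:mn}
There is a universal $\Lambda\ge1$ with the following property. For every finitely supported probability measure $\mu$ on $\R^d$, there are a probability measure $\nu$ with support $U\subset\operatorname{supp}\mu$ and an ultrametric $\varrho$ on $U$ such that
\[
|x-y|\le\varrho(x,y)\le\Lambda|x-y|,\qquad \nu(B(x,t))\le\mu(B(x,\Lambda t))^{1/2}
\]
for all $x,y\in U$ and $t>0$.
\end{theorem}

Recall that two balls of an ultrametric are either nested or disjoint.

\section{Main Results}\label{sec:main}

\subsection{Every Hereditary Property Has a Sharp Transition}

\begin{theorem}\label{thm:sharp}
There is a universal $c_0>0$ such that the following holds. Let $\cP$ be a hereditary property with threshold $\delta$, and let $\vPhi$ be an $m\times d$ Gaussian matrix. Then
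\begin{align*}
\Pr(\ker\vPhi\notin\cP)&\le\exp\big(-c_0(m-\delta)^2/m\big)&&\text{if } m\ge\delta,\\
\Pr(\ker\vPhi\in\cP)&\le\exp\big(-c_0(\delta-m)^2/\delta\big)&&\text{if } m\le\delta.
\end{align*}
\end{theorem}

\begin{remark}
The order $\sqrt\delta$ of the window cannot be improved. If $S$ is the part of the sphere in the nonnegative orthant, the number of rows needed is one plus a binomial variable with parameters $d-1$ and $1/2$, by Wendel's formula \cite{Wen}. The theorem also covers rows with law $N(0,\Sigma)$ for any invertible $\Sigma$, with the same $c_0$: replace $\cP$ by $\{\Sigma^{1/2}K:K\in\cP\}$.
\end{remark}

\begin{remark}
Let $A\subset\Sb^{d-1}$ be compact with normalized measure $p>0$, and take $\cP=\{K:K^\perp\cap A\ne\emptyset\}$. The second bound with $m=1$ gives $\delta\le C\log(e/p)$. The first bound then shows that a random subspace of dimension $m\ge C\log(e/p)$ meets $A$ with probability at least $1-e^{-cm}$.
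\end{remark}

\subsection{The Location of the Transition}

\begin{definition}
For a nonempty bounded set $A$ and an integer $k\ge1$, let
\[
\omega_k(A):=\frac{\diam A}{4}+\frac{w(A)}{\sqrt k}.
\]
The \emph{escape dimension} $\kappa(S)$ of a compact set $S\subset\Sb^{d-1}$ is the smallest $k\ge1$ for which $S$ is a finite union of sets $A_i$ with
\[
\sum_i\omega_k(A_i)^k\le1 .
\]
\end{definition}

\begin{theorem}\label{thm:loc}
For every $d$ and every nonempty compact set $S\subset\Sb^{d-1}$,
\[
c\,\kappa(S)\le\delta(S)\le C\,\kappa(S).
\]
\end{theorem}

\begin{remark}
The cover with one piece gives $\kappa(S)\le4w^2(S)+1$, which is Gordon's bound up to a constant. Covers with very small pieces give $\kappa(S)\le\dim_HS+1$, because $w(A)\le\sqrt d\,\diam A$. Theorem~\ref{thm:loc} says that a union bound over pieces of varying sizes, which mixes these two arguments, is the only reason that a random subspace can miss a set.
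\end{remark}

\subsection{Sparse Recovery}

\begin{corollary}\label{cor:dec}
Let $f:\R^d\to\R$ be continuous, and let $\mathcal Z\subset\R^d$ be a closed set of signals. There is a number $\delta$ such that the event that \eqref{eq:dec} recovers every $z_0\in\mathcal Z$ as its unique solution obeys both bounds of Theorem~\ref{thm:sharp}.
\end{corollary}

\begin{proof}
The event says that $\ker\vPhi$ misses the $\sigma$-compact set $\{z-z_0:z_0\in\mathcal Z,\ z\ne z_0,\ f(z)\le f(z_0)\}$. This is a hereditary property.
\end{proof}

The corollary includes uniform recovery by $\ell_1$-synthesis and $\ell_1$-analysis in any dictionary, and $\ell_p$-minimization for $0<p<1$. To address $(*)$, suppose that $\vD$ has the NSP of order $s$, and define the compact set
\[
S_{\vD}:=\Big\{\frac{\vD x}{|\vD x|}:\ |x|=1,\ \|x_T\|_1\ge\|x_{T^c}\|_1\text{ for some }|T|\le s\Big\}.
\]
Then $\vPhi\vD$ has the NSP of order $s$ if and only if $\ker\vPhi$ misses $S_{\vD}$. The two theorems give the following.

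\begin{corollary}\label{cor:nsp}
Let $\vD$ have the NSP of order $s$, let $\vPhi$ be Gaussian, and put $\delta=\delta(S_{\vD})$. Then $c\,\kappa(S_{\vD})\le\delta\le C\kappa(S_{\vD})$. For $t>0$, with probability at least $1-e^{-t}$, the matrix $\vPhi\vD$
\begin{itemize}
\item has the NSP of order $s$ if $m\ge\delta+C(\sqrt{\delta t}+t)$;
\item fails to have it if $m\le\delta-C\sqrt{\delta t}$.
\end{itemize}
The constants do not depend on $\vD$ or $s$.
\end{corollary}

\section{Proofs of the Results}\label{sec:proofs}

Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}. The lower bound in Theorem~\ref{thm:loc} takes three steps. Section~\ref{sec:measure} finds a measure on $S$ for which every ball, at each of a sequence of scales, has small mass or large width. Section~\ref{sec:couple} couples a sample from this measure with Gaussian vectors that realize part of these widths. Section~\ref{sec:second} uses the coupling to spread out the balls of large mass, after which the second moment method applies.

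\subsection{The Sharp Transition}\label{sec:sharp}

Fix $\cP$, and let $g,g_1,g_2,\dots$ be independent with law $\gamma$. For a subspace $K$, put $K_i:=K\cap g_1^\perp\cap\dots\cap g_i^\perp$ and
\[
M(K):=\min\{i\ge0:K_i\in\cP\},\qquad V(K):=\E M(K),\qquad p(K):=\Pr(K\cap g^\perp\in\cP).
\]
Thus $M(K)\le d$ almost surely, $M(K)$ increases with $K$, and $\delta=V(\R^d)$.

\begin{lemma}\label{lem:one}
If $p(K)\ge e^{-\ell}$, then $\Pr(M(K)\le j)\ge\frac12e^{-2\ell^2/j}$ for every $j\ge1$.
\end{lemma}

\begin{proof}
Let $p=p(K)$ and $A=\{h:K\cap h^\perp\in\cP\}$. Let $Z$ be the normalized measure of the set of $u\in\Sb^{j-1}$ for which $\sum_{i\le j}u_ig_i\in A$. The subspace $K_j$ is orthogonal to all these combinations, so $Z>0$ implies $K_j\in\cP$.

We have $\E Z=p$. If $u,u'$ are independent and uniform on $\Sb^{j-1}$, then \eqref{eq:pair} and \eqref{eq:sphere} give
\[
\E Z^2\le\E\,p^{2/(1+|\ip u{u'}|)}\le p^2\,\E e^{2\ell|\ip u{u'}|}\le2p^2e^{2\ell^2/j}.
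\]
Now use $\Pr(Z>0)\ge(\E Z)^2/\E Z^2$.
\end{proof}

In particular, a block of $\lfloor1+\ell^2\rfloor$ rows succeeds with probability at least $1/15$. Disjoint blocks are independent. Hence $p(K)\ge e^{-\ell}$ implies
\begin{equation}\label{eq:crude}
V(K)\le15(1+\ell^2),\qquad \Pr(M(K)\ge j)\le Ce^{-cj/(1+\ell^2)} .
\end{equation}

Next we bound the number of rows that one extra row can save,
\[
\Delta:=M(K)-M(K\cap g^\perp)\ge0 .
\]

\begin{lemma}\label{lem:save}
For every $K$, every integer $j\ge1$ and every $\ell\ge0$,
\[
\Pr(\Delta\ge j)\le e^{-\ell}+\sup\big\{\Pr(M(K')\ge j):\ p(K')\ge e^{-\ell}\big\}.
\]
\end{lemma}

\begin{proof}
Write $M=M(K)$. The event $\Delta\ge j$ means that $M\ge j$ and $K_{M-j}\cap g^\perp\in\cP$. Let $\sigma$ be the first $i$ with $p(K_i)\ge e^{-\ell}$. This is a stopping time, and $\sigma\le M$ because $p(K_M)=1$.

If $M-\sigma<j$, then the conditional probability of $\Delta\ge j$ given $(g_i)$ is at most $e^{-\ell}$. Given the rows up to time $\sigma$, the variable $M-\sigma$ has the law of $M(K')$ with $K'=K_\sigma$. So $\Pr(M-\sigma\ge j)$ is at most the supremum.
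\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: the progress made by one row.} For $K\notin\cP$, let
\[
\xi:=V(K)-V(K\cap g^\perp)=\E[\Delta\mid g]\ge0 .
\]
Conditioning on the first row gives $V(K)=1+\E V(K\cap g^\perp)$, so $\E\xi=1$. Lemma~\ref{lem:save} with $\ell=j^{1/3}$ and \eqref{eq:crude} give $\Pr(\Delta\ge j)\le Ce^{-cj^{1/3}}$. By Jensen's inequality,
\begin{equation}\label{eq:fourth}
\E\xi^4\le\E\Delta^4\le C .
\end{equation}
Write $M=M(K)$ and $v=V(K)$. Set $\xi_i=V(K_{i-1})-V(K_i)$ for $i\le M$, and $\xi_i=1$ for $i>M$. Given $g_1,\dots,g_{i-1}$, the variable $\xi_i$ is either equal to $1$ or has the law of $\xi$ for the subspace $K_{i-1}$. Moreover $\sum_{i\le M}\xi_i=v$.

\emph{Step 2: the upper tail.} If $M\ge m$, then $\sum_{i\le m}\xi_i\le v$. Since $\xi\ge0$, for every $\lambda\ge0$ we have
\[
\E e^{-\lambda\xi}\le1-\lambda+\tfrac12\lambda^2\E\xi^2\le e^{-\lambda+C\lambda^2}.
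\]
Hence $\Pr(M\ge m)\le e^{-\lambda(m-v)+C\lambda^2m}$. Optimizing $\lambda$ gives
\begin{equation}\label{eq:up}
\Pr(M(K)\ge m)\le e^{-c(m-v)^2/m}\qquad(m\ge v).
\end{equation}

\emph{Step 3: a provisional lower tail.} Let $\Theta$ be the smallest number in $[1,\infty)$ such that
\[
V(K')\le\Theta\Big(1+\log\frac1{p(K')}\Big)\quad\text{whenever } p(K')>0 .
\]
It is finite, since $V\le d$. For $j\ge2\Theta$, apply Lemma~\ref{lem:save} with $\ell=j/(2\Theta)-1$. Every $K'$ in the supremum has $V(K')\le j/2$, so \eqref{eq:up} gives
\[
\Pr(\Delta\ge j)\le e^{1-j/(2\Theta)}+e^{-cj}.
\]
This bound is trivial for $j<2\Theta$. By Jensen's inequality, $\E e^{2c'\xi/\Theta}\le C$ for a universal $c'>0$. For $0\le\lambda\le c'/\Theta$, the Cauchy--Schwarz inequality and \eqref{eq:fourth} then give
\[
\E e^{\lambda\xi}\le1+\lambda+\tfrac12\lambda^2\E[\xi^2e^{\lambda\xi}]\le e^{\lambda+C\lambda^2}.
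\]
If $M\le m$, then $\sum_{i\le m}\xi_i\ge v$. So $\Pr(M\le m)\le e^{-\lambda(v-m)+C\lambda^2v}$ for $m\le v$. Taking $\lambda$ to be a small multiple of $(v-m)/(\Theta v)$ yields
\begin{equation}\label{eq:low}
\Pr(M(K)\le m)\le e^{-c(v-m)^2/(\Theta v)}\qquad(m\le v).
\end{equation}

\emph{Step 4: $\Theta$ is bounded.} Suppose that $\Theta>8$. Choose $K$ with $v\ge\Theta(1+\ell)/2$, where $\ell=\log(1/p(K))$. Then $v\ge4$, so $m=\lfloor v/2\rfloor$ is at least $v/4$. Comparing Lemma~\ref{lem:one} with \eqref{eq:low} gives $\frac12e^{-8\ell^2/v}\le e^{-c''v/\Theta}$ for a universal $c''>0$. Therefore
\[
\frac{c''(1+\ell)}2\le\frac{c''v}\Theta\le\log2+\frac{8\ell^2}v\le\log2+\frac{16\ell}\Theta .
\]
It follows that either $\Theta\le64/c''$ or $\ell\le4/c''$. In the second case, \eqref{eq:crude} gives $\Theta\le2v\le30(1+\ell^2)$. In both cases $\Theta\le C$. The theorem is now \eqref{eq:up} and \eqref{eq:low} with $K=\R^d$.
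\end{proof}

\subsection{A Measure on a Set of Large Escape Dimension}\label{sec:measure}

Fix a compact set $S\subset\Sb^{d-1}$. Let $L$ and $j_0$ be large universal constants. Each requirement placed on them below is independent of $d$, $S$, $k$ and $J$. Fix integers $k\ge2$ and $J\ge j_0$, and let $\cJ=\{0\}\cup\{j_0,\dots,J\}$ be the set of \emph{levels}. We use the parameters
\[
\begin{array}{lllll}
r_0=2,&H_0=L^2\sqrt k,&W_0=L\sqrt k,&\e_0=1/20,&\\[2pt]
r_j=e^{-2^j},&H_j=r_j^{1/8}\sqrt k,&W_j=r_j^{1/6}\sqrt k,&\e_j=2^{-j}&(j\ge j_0),
\end{array}
\]
and $R_j=W_j+2^j$. For large $L$ and $j_0$,
\begin{equation}\label{eq:par}
\sum_{j\in\cJ}\e_j\le\frac1{12},\qquad \frac{r_j}{W_j}\le\frac{\e_j^2}3,\qquad \frac1{R_j^2}\le\frac{\e_j}2 .
\end{equation}
A probability measure $\mu$ on $S$ \emph{captures $x$ at level $j$} if $I_\mu(x,r_j)\le H_j$ and, in case $j\ge j_0$, also $\mu(B(x,r_j))\ge r_j^k$.

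\begin{lemma}\label{lem:measure}
There is a universal $C_1$ such that, if $\kappa(S)>C_1k$, then some finitely supported probability measure $\mu$ on $S$ captures no point of its support at any level in $\cJ$.
\end{lemma}

\begin{proof}
Suppose that there is no such measure. Let $F_x$ be the set of probability measures on $S$ that capture $x$ at some level in $\cJ$. The mass of a closed ball is upper semicontinuous in the weak topology, so $F_x$ is closed by Fatou's lemma. Apply Lemma~\ref{lem:kkm} to the simplex of measures on a finite subset of $S$. It shows that any finitely many of the sets $F_x$ intersect. By compactness, a single measure $\mu$ captures every point of $S$.

By Lemma~\ref{lem:mm}(i), the points captured at level $0$ form a set of width at most $CH_0$. Among the points captured at a level $j\ge j_0$, at most $r_j^{-k}$ can have mutual distances greater than $2r_j$. So these points are covered by at most $r_j^{-k}$ subsets of diameter at most $4r_j$. Each subset has width at most $CH_j$, since $I_\mu(x,4r_j)\le4I_\mu(x,r_j)$.

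Let $k'=C_1k$ with a large integer $C_1$. Then $\omega_{k'}\le3/4$ for the piece at level $0$, and $\omega_{k'}\le r_j^{1/8}$ for the pieces at level $j$. The sum of the $k'$th powers is at most $(3/4)^{k'}+\sum_{j\ge j_0}r_j^{k'/8-k}\le1$. Thus $\kappa(S)\le C_1k$.
\end{proof}

Assume from now on that $\kappa(S)>C_1k$. Take $\mu$ from Lemma~\ref{lem:measure} and $U,\nu,\varrho$ from Theorem~\ref{thm:mn}. The closed $\varrho$-balls $Q(x,t)\subset U$ satisfy
\begin{equation}\label{eq:balls}
U\cap B(x,t/\Lambda)\subset Q(x,t)\subset B(x,t),\qquad \nu(Q(x,t))\le\mu(B(x,\Lambda t))^{1/2}.
\end{equation}
For $j\ge j_0$, the \emph{cells} of level $j$ are the balls $Q(x,r_j/\Lambda)$. They partition $U$ and have diameter at most $r_j$. Choose one point in each cell, and let $z_j(x)$ be the point chosen in the cell of $x$. A cell is \emph{heavy} if its $\nu$-mass exceeds $r_j^{k/2}$, and \emph{light} otherwise. At level $0$ there is one cell, $U$, which we call heavy, and we put $z_0(x)=0$.

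No point of $U$ is captured by $\mu$. So \eqref{eq:balls} shows that
\begin{equation}\label{eq:heavy}
I_\mu(x,r_j)>H_j\quad\text{for every $x$ in a heavy cell of level $j$}.
\end{equation}

\subsection{Coupling the Measure with Gaussian Vectors}\label{sec:couple}

The next lemma correlates a sample from $\nu$ with one Gaussian vector per level. The correlations are weak enough that the vectors reveal only a part of the information in the sample, at every scale at once.

\begin{lemma}\label{lem:couple}
There are $X\sim\nu$ and mutually independent vectors $g_j\sim\gamma$, $j\in\cJ$, on a common probability space, with the following properties.
\begin{enumerate}
\item[\textup{(a)}] For every $A\subset U$, we have $\E\big[\Pr(X\in A\mid(g_j)_{j\in\cJ})^2\big]\le\nu(A)^{3/2}$.
\item[\textup{(b)}] With probability at least $3/4$, the following holds for all $j\in\cJ$: we have $|\ip{g_j}X|\le6R_j$, and, if $X$ lies in a heavy cell of level $j$, then $\ip{g_j}{X-z_j(X)}\ge\e_jW_j/2$.
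\end{enumerate}
\end{lemma}

\begin{proof}
We construct the vectors in increasing order of $j$. Let $\nu'$ be the conditional law of $X$ given the earlier vectors, which we call the past. Conditionally on the past, we couple $X\sim\nu'$ with some $h\sim\gamma$, in a way specified below. We then set
\[
g_j=\e_jh+\sqrt{1-\e_j^2}\,h',
\]
where $h'\sim\gamma$ is independent of everything else. Thus $g_j$ has law $\gamma$ and is independent of the past.

\emph{Property (a).} This holds for any choice of the couplings. Let $f(h)=\Pr(X\in A\mid\text{past},h)$, so that $0\le f\le1$ and $\int f\,d\gamma=\nu'(A)$. Then $\Pr(X\in A\mid\text{past},g_j)=P_{\e_j}f(g_j)$. By \eqref{eq:nelson},
\[
\E\big[\Pr(X\in A\mid\text{past},g_j)^p\bigm|\text{past}\big]\le\nu'(A)^{p'},\qquad\text{where } 1-\frac1{p'}=(1-\e_j^2)\Big(1-\frac1p\Big).
\]
Start with $p=2$ and iterate backwards through the levels. Since $\prod_j(1-\e_j^2)\ge2/3$, the final exponent is at least $3/2$. This proves (a). It also proves that, at every stage,
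\begin{equation}\label{eq:stage}
\E\,\nu'(A)^2\le\nu(A)^{3/2}.
\end{equation}

\emph{Regular points.} Fix $j$, and drop it from the notation $\e,r,H,W,R,z$. Call $x\in U$ \emph{regular} if
\[
\nu'(Q)\le(7/\e)\,\nu(Q)^{1/4}\quad\text{for every $\varrho$-ball $Q$ containing $x$}.
\]
For an integer $i\ge0$, consider the maximal $\varrho$-balls with $\nu(Q)\le e^{-i}$. They are disjoint. Call such a ball bad if $\nu'(Q)>(5/\e)e^{-i/4}$. By \eqref{eq:stage}, the expected total $\nu'$-mass of the bad balls is at most
\[
\sum_{i\ge0}\frac\e5\,e^{i/4}\sum_Q\nu(Q)^{3/2}\le\frac\e5\sum_{i\ge0}e^{-i/4}\le\e .
\]
A point in no bad ball is regular: for a given $Q$, take $i=\lfloor\log(1/\nu(Q))\rfloor$ and use $5e^{1/4}<7$. Hence the $\nu'$-mass $\eta$ of the irregular points satisfies $\E\eta\le\e$.

\emph{Sets of regular points are wide.} Let $N=r^{-k/2}$ if $j\ge j_0$, and $N=1$ if $j=0$. There are at most $N$ heavy cells. Let $A$ be a set of regular points in one heavy cell with $\nu'(A)\ge\e/N$, and let $\lambda$ be $\nu'$ conditioned on $A$. For $x\in A$, regularity and \eqref{eq:balls} give
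\[
\lambda(B(x,t))\le\frac N\e\,\nu'(Q(x,\Lambda t))\le\frac{7N}{\e^2}\,\mu(B(x,\Lambda^2t))^{1/8}.
\]
Apply Lemma~\ref{lem:mm}(ii), keep only $t\le r/\Lambda^2$ in the integral, and use \eqref{eq:heavy}. We obtain
\[
w(A)\ge\frac c{\Lambda^2}\Big(\frac H{\sqrt8}-r\sqrt{\log(7N/\e^2)}\Big)\ge2W .
\]
The last inequality holds for large $L$ and $j_0$, because $\log(7N/\e^2)\le C2^jk$.

Adding one point of $A$ to a nonempty subset of $A$ raises its width by at most $r\le W$. So some $A'\subset A$ has $2W\le w(A')\le3W$. Write $z$ for the common value of $z(x)$ on $A$. By Chebyshev's inequality and \eqref{eq:par}, with probability at least $1-\e$ over $h\sim\gamma$,
\begin{equation}\label{eq:match}
W\le\max_{x\in A'}\ip h{x-z}\le4W\qquad\text{and}\qquad|\ip hz|\le R .
\end{equation}

\emph{The coupling.} Let $E_x$ be the set of $h$ such that $|\ip hx|\le5R$ and, if the cell of $x$ is heavy, $\ip h{x-z(x)}\ge W$. Let $A$ be any set of regular points with $\nu'(A)>\e$. We claim that $\gamma(\bigcup_{x\in A}E_x)\ge1-\e$. If $A$ contains a point of a light cell, that point alone suffices. Otherwise $A$ has mass at least $\e/N$ in some heavy cell, and the claim follows from \eqref{eq:match}.

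So Lemma~\ref{lem:strassen} applies to $\nu'$ with $b=\e+\eta$. We use the coupling that it provides, and obtain $\Pr(h\notin E_X)\le2\e$. By \eqref{eq:par}, outside a further event of probability $\e$, we have $|\ip{h'}X|\le R$ and $|\ip{h'}{X-z(X)}|\le\e W/2$. Thus (b) fails at level $j$ with probability at most $3\e_j$, and $\sum_j3\e_j\le1/4$.
\end{proof}

\subsection{The Lower Bound in Theorem~\ref{thm:loc}}\label{sec:second}

Fix $0<\beta\le1/4$ with $4\beta^2\le c_0/8$, where $c_0$ comes from Theorem~\ref{thm:sharp}. We require $L\ge2000/\beta$. Put $\tau=r_J^2$, which is at most $\beta$ for large $j_0$. Let $m$ be an integer with $1\le m\le k/160$.

\emph{Step 1: a random embedding.} For $j\in\cJ$, let $u_j$ be uniform on $\Sb^{k-1}$ and let $\widetilde G_j$ be a $k\times d$ Gaussian matrix. Take all of these independent of each other and of the variables in Lemma~\ref{lem:couple}. Define
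\[
G_j=u_jg_j^\top+(I-u_ju_j^\top)\widetilde G_j .
\]
Conditionally on $(u_j)$, the $G_j$ are independent Gaussian matrices. Hence $\vG=(G_j)_{j\in\cJ}$ is a family of independent Gaussian matrices, and it is independent of $(u_j)$. Define a linear map $\vA$ and a random vector $Y$ by
\[
\vA x=\Big(x,\ \big(4^{-j}k^{-1/2}G_jx\big)_{j\in\cJ}\Big),\qquad Y=\vA X .
\]
Let $\Omega$ be the event on which the conclusions of Lemma~\ref{lem:couple}(b) hold and, for all $j\in\cJ$,
\[
|\widetilde G_jX|\le10\cdot2^j\sqrt k,\qquad|\widetilde G_j(X-z_j(X))|\le10\cdot2^jr_j\sqrt k .
\]
Markov's inequality for the squared norms gives $\Pr(\Omega)\ge1/2$.

On $\Omega$, we have $|G_jX|\le22\cdot2^j\sqrt k$ for $j\ge j_0$. So $Y$ is within distance $12$ of the vector $au_0$, placed in the block $j=0$, where $a=\ip{g_0}X/\sqrt k$ lies in $[L/40,7L]$. Therefore
\begin{equation}\label{eq:top}
|Y|\le8L,\qquad\big|\,Y/|Y|-u_0\big|\le960/L\le\beta/2 .
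\end{equation}
Also on $\Omega$, if $X$ lies in a heavy cell of level $j\ge j_0$, then for large $j_0$
\begin{equation}\label{eq:ray}
k^{-1/2}G_j(X-z_j(X))=a_ju_j+e_j,\qquad\text{with } a_j\ge r_j^{1/4}\text{ and }|e_j|\le r_j^{1/2}.
\end{equation}

\emph{Step 2: two samples are rarely close.} Given $\vG$, take a conditionally independent copy $(X',(u_j'),1_{\Omega'})$ of $(X,(u_j),1_\Omega)$. Put $Y'=\vA X'$ and $\Omega_2=\Omega\cap\Omega'$. Since $(u_j)$ is independent of $\vG$, the vectors $u_j$ and $u_j'$ are independent and uniform. We claim that
\begin{equation}\label{eq:close}
\Pr\big(\Omega_2\cap\{|Y-Y'|\le r_j^2\}\big)\le2r_j^{k/10}\qquad(j_0\le j\le J).
\end{equation}
On this event, $|X-X'|\le r_j^2\le r_j/\Lambda^2$, so $X$ and $X'$ lie in the same cell of level $j$.

The family $\vG$ is a function of $(g_j)$ and of independent variables. By Jensen's inequality and Lemma~\ref{lem:couple}(a), the probability that $X$ and $X'$ share a light cell is
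\[
\sum_{Q\text{ light}}\E\big[\Pr(X\in Q\mid\vG)^2\big]\le\sum_{Q\text{ light}}\nu(Q)^{3/2}\le r_j^{k/4}.
\]
Suppose instead that the common cell is heavy. We have $k^{-1/2}|G_j(X-X')|\le4^jr_j^2\le r_j^{1/2}$, so \eqref{eq:ray} gives $|a_ju_j-a_j'u_j'|\le3r_j^{1/2}$. The left side is at least $\sqrt{a_ja_j'}\,|u_j-u_j'|$. Hence $|u_j-u_j'|\le3r_j^{1/4}$. By \eqref{eq:sphere}, this has probability at most $(3r_j^{1/4})^{k-1}\le r_j^{k/10}$. This proves \eqref{eq:close}.

Let $F(y)=(\tau^2+|y|^2)^{-m}$. Since $r_{j+1}=r_j^2$ and $m\le k/160$, the bound \eqref{eq:close} gives
\begin{equation}\label{eq:energy}
\E\big[1_{\Omega_2}F(Y-Y')\big]\le r_{j_0}^{-4m}+\sum_{j=j_0}^J2r_j^{k/10-8m}\le C^m .
\end{equation}
The same bound holds with $Y+Y'$ in place of $Y-Y'$. Indeed, $F$ is a positive mixture of Gaussian functions, so it is the Fourier transform of a finite positive measure $\pi$. If $\lambda$ is the conditional law of $Y$ given $\vG$, restricted to $\Omega$, then
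\[
\iint F(y+y')\,d\lambda\,d\lambda=\int\widehat\lambda^{\,2}\,d\pi\le\int|\widehat\lambda|^2\,d\pi=\iint F(y-y')\,d\lambda\,d\lambda .
\]

Let $\theta$ be the sine of the angle between $Y$ and $Y'$. On $\Omega_2$, we can write $Y'=tY+e$ with $|e|\le8L\theta$. The first blocks of $Y$ and $Y'$ are unit vectors, so $\big||t|-1\big|\le|e|$. Thus $\min_\pm|Y\pm Y'|\le C\theta$, and \eqref{eq:energy} yields
\begin{equation}\label{eq:angle}
\E\big[1_{\Omega_2}(\theta+\tau)^{-2m}\big]\le C^m .
\end{equation}

\emph{Step 3: the second moment.} Let $\Gamma$ be an independent Gaussian matrix with $m$ rows that acts on the target space of $\vA$. Define
\[
Z=\Pr\big(\Omega\cap\{\|\Gamma Y\|_\infty\le\tau|Y|\}\bigm|\vG,\Gamma\big),\qquad q=\Pr(|N(0,1)|\le\tau).
\]
Then $\E Z\ge q^m/2$. For a row of $\Gamma$, the inner products with $Y/|Y|$ and $Y'/|Y'|$ have joint density at most $1/(2\pi\theta)$. Also $q^2\ge4\tau^2e^{-\tau^2}/(2\pi)$. Hence
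\[
\E Z^2\le q^{2m}\,\E\big[1_{\Omega_2}\zeta^m\big],\qquad\text{where }\zeta:=\min\Big\{\frac{e^{\tau^2}}\theta,\frac1q\Big\}\le\frac C{\theta+\tau}.
\]
On $\Omega_2$, if $|\ip{u_0}{u_0'}|\le\beta$, then \eqref{eq:top} gives $\theta^2\ge1-4\beta^2$, and so $\zeta\le e^{4\beta^2}$. By \eqref{eq:sphere}, the event $|\ip{u_0}{u_0'}|>\beta$ has probability at most $2e^{-\beta^2k/2}$. The Cauchy--Schwarz inequality and \eqref{eq:angle} now give
\[
\E\big[1_{\Omega_2}\zeta^m\big]\le e^{4\beta^2m}+C^me^{-\beta^2k/4}\le2e^{4\beta^2m},
\]
if we take $m=\lfloor c_1k\rfloor\ge1$ with a small universal $c_1$. Therefore $\Pr(Z>0)\ge\frac18e^{-4\beta^2m}$. When $Z>0$, some $x\in S$ satisfies $|\Gamma\vA x|\le8L\tau\sqrt m$.

\emph{Step 4: returning to a Gaussian matrix.} Splitting $\Gamma$ into blocks, we have
\[
\Gamma\vA=\Gamma_*+\sum_{j\in\cJ}4^{-j}k^{-1/2}\,\Gamma_jG_j .
\]
Conditionally on $(\Gamma_j)_{j\in\cJ}$, the columns of this matrix are independent with law $N(0,\Sigma)$, where $\Sigma=I+k^{-1}\sum_j16^{-j}\Gamma_j\Gamma_j^\top$. So $\vPhi=\Sigma^{-1/2}\Gamma\vA$ is an $m\times d$ Gaussian matrix, and $|\vPhi x|\le|\Gamma\vA x|$ for all $x$. We have proved that
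\[
\Pr\Big(\min_{x\in S}|\vPhi x|\le8Lr_J^2\sqrt m\Big)\ge\frac18e^{-4\beta^2m}\ge\frac18e^{-c_0m/8}.
\]
Here $m$ does not depend on $J$. Letting $J\to\infty$ gives $\Pr(\ker\vPhi\cap S\ne\emptyset)\ge\frac18e^{-c_0m/8}$.

If $\delta(S)\le m/2$, then Theorem~\ref{thm:sharp} bounds the same probability by $e^{-c_0m/4}$. This is a contradiction once $k$ exceeds a universal constant. Hence, for all such $k$, the inequality $\kappa(S)>C_1k$ implies $\delta(S)\ge ck$. Since $\delta(S)\ge1$, we conclude that $\delta(S)\ge c\,\kappa(S)$. \qed

\section{Estimates for Subgaussian Distributions}\label{sec:sub}

The upper bound in Theorem~\ref{thm:loc} does not use rotation invariance. We prove it for centered random vectors $\varphi\in\R^d$ such that, for all unit vectors $z$ and all $t>0$,
\begin{equation}\label{eq:sub}
\Pr(|\ip\varphi z|\ge t)\le2e^{-t^2/(2\sigma^2)},\qquad\Pr(|\ip\varphi z|\le t)\le\frac t{2\alpha}.
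\end{equation}
The second condition implies $\E|\ip\varphi z|\ge\alpha$, so $\varphi$ is subgaussian with parameters $(\alpha,\sigma)$ in the sense of \cite{CCL}. A standard Gaussian vector satisfies \eqref{eq:sub} with $\sigma=1$ and $\alpha=1/2$.

\begin{theorem}\label{thm:sub}
Let $S\subset\Sb^{d-1}$ be compact, and let the $m$ rows of $\vPhi$ be independent copies of $\varphi$. If $m\ge C'\kappa(S)$, then $\ker\vPhi$ misses $S$ with probability at least $1-2e^{-c'm}$. The constants $c',C'>0$ depend only on $\sigma/\alpha$.
\end{theorem}

\begin{proof}
Rescale so that $\sigma=1$. Let $k=\kappa(S)$, and take a cover by sets $A_i$ whose sizes $\omega_i=\omega_k(A_i)$ satisfy $\sum_i\omega_i^k\le1$. Let $\e>0$ be small, depending on $\alpha$.

There are at most $\e^{-k}$ pieces with $\omega_i>\e$, and each has width at most $\sqrt k$. By \eqref{eq:union}, their union $A$ has $w^2(A)\le Ck\log(1/\e)$. By \cite[Theorem 3.1]{CCL}, see also \cite{Tro}, the kernel misses $A$ with probability at least $1-e^{-c\alpha^4m}$ when $m\ge C\alpha^{-6}w^2(A)$.

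Now let $\omega_i\le\e$ and fix $x_i\in A_i$. By \eqref{eq:sub}, we have $\E e^{-\ip\varphi{x_i}^2/t^2}\le t/(2\alpha)$. Markov's inequality then gives
\begin{equation}\label{eq:small}
\Pr(|\vPhi x_i|\le t\sqrt m)\le\Big(\frac{et}{2\alpha}\Big)^m .
\end{equation}
If $\omega_i=0$, then $A_i=\{x_i\}$ is missed almost surely. So assume $\omega_i>0$.

The process $\ip{\vPhi x}y$ has subgaussian increments for the Frobenius distance between the matrices $yx^\top$. Talagrand's comparison theorem and Chevet's inequality \cite[Sections 8.5--8.7]{Ver} show that, with probability at least $1-2e^{-u^2}$,
\[
\sup_{x\in A_i}|\vPhi(x-x_i)|\le C\big(w(A_i)+(\sqrt m+u)\diam A_i\big).
\]
For $m\ge k$ and $u=\sqrt{m/\omega_i}$, the right side is at most $C\sqrt{\omega_im}$. If the kernel meets $A_i$, then the left side is at least $|\vPhi x_i|$. So \eqref{eq:small} gives, for small $\e$,
\[
\Pr(\ker\vPhi\cap A_i\ne\emptyset)\le\big(C\sqrt{\omega_i}/\alpha\big)^m+2e^{-m/\omega_i}\le e^{-m}\omega_i^{m/4}.
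\]
For $m\ge4k$, these probabilities sum to at most $e^{-m}$.
\end{proof}

In the Gaussian case, $\delta(S)$ is the sum over $m\ge0$ of the probability that the kernel of $m$ rows meets $S$. Theorem~\ref{thm:sub} therefore gives $\delta(S)\le C\kappa(S)$, which completes the proof of Theorem~\ref{thm:loc}.

\begin{remark}
By Theorems~\ref{thm:loc} and~\ref{thm:sub}, on every set $S$, rows satisfying \eqref{eq:sub} need at most $C'$ times as many measurements as Gaussian rows. Some small ball condition is necessary for this. For $m<d$, a finite set $S$ can contain a kernel vector of every $m\times d$ sign matrix, although $\kappa(S)=1$.
\end{remark}

\section{Conclusions and Discussions}\label{sec:end}

For Gaussian measurements, a sharp phase transition requires only that success depends on the kernel and is not destroyed by an additional measurement. For the property of avoiding a compact set, the escape dimension gives the order of the critical number of rows. In particular, problem $(*)$ has a sharp threshold for every dictionary with the NSP.

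Two limitations remain. First, Theorem~\ref{thm:loc} determines $\delta(S)$ only up to a universal factor. It does not give the numerical value of the threshold in any particular model, including the NSP for the identity dictionary. Second, the proof of Theorem~\ref{thm:sharp} uses the fact that linear combinations of Gaussian rows are again Gaussian. We do not know whether the transition is sharp on every set for other distributions that satisfy \eqref{eq:sub}.

\end{document}
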